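# Filling-factor scaling of the Bose-Hubbard critical parameters on highly connected planar lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical data indicate that the critical hopping of the Bose-Hubbard model at integer filling $g$ is almost proportional to $t=(\sqrt{g+1}-\sqrt g)^2$. We prove this scaling relation, for all $g\ge1$, on every vertex-transitive lattice whose spectral radius is a sufficiently small fraction of its coordination number $z$. This covers all such planar lattices with large $z$, among them the hyperbolic triangular and hexagonal tilings. The scaled critical hopping is an analytic function of $t^2$. On the planar lattices we determine its leading deviation from a constant, about $-0.21\,t^2/z$, so the relation is not exact. The critical chemical potential obeys a second scaling law. For the flat triangular and hexagonal lattices we establish the underlying symmetry only order by order; it leads to formulas which reproduce the published reference data to their last digit.

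## Introduction

The Mott lobes of the Bose-Hubbard model [1] shrink as the filling factor $g$ grows. Teichmann, Hinrichs and Holthaus [2] computed their tips for the triangular and the hexagonal lattice by high-order perturbation theory. They found that the $g$-dependence of the critical hopping agrees with that of mean-field theory to about 0.1%, although the mean-field values themselves are far off. The same had been observed for hypercubic lattices [3], and ref. [2] suggests that this is a general property of the model.

So far the evidence has been numerical or perturbative. Wang *et al.* [4] extended the strong-coupling expansion [5] to eighth order for arbitrary $g$, and fitted rescaling functions under the assumption that filling and geometry decouple. The first correction to mean-field theory can be extracted from ref. [6], but without control of the remainder. Rigorous work has established the Mott phase at small hopping [7] and the mean-field limit of the ground-state energy [8]. To our knowledge, the scaling relation has not been proved for any lattice of finite coordination number.

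Here we prove it for a large class of lattices, find its sharp error, and derive its counterpart for the chemical potential. The class contains the Bethe lattices and the regular hyperbolic tilings of large coordination number; bosons on such geometries have been studied numerically in refs. [9,10]. Using the spectral radius as a mean-field parameter follows Schonmann [11], and passing to irreducible diagrams is a classical device [12]. The main new step is a convergence proof for the inverse susceptibility which reaches beyond the tip of the lobe and allows the filling to be complex.

We first fix the model and the scaling variables, and then prove three lemmas on the hopping expansion. After that we state the resulting theorem and compare with the data for flat lattices, which the theorem does not cover.

## The model

With the on-site interaction $U$ as the unit of energy, the Hamiltonian is

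$$H=\frac12\sum_i\hat n_i(\hat n_i-1)-J\sum_{\langle i,j\rangle}\hat a_i^\dagger\hat a_j-\mu\sum_i\hat n_i , \tag{1}$$

where $\langle i,j\rangle$ runs over ordered pairs of neighbors. The lattice is an infinite, connected, vertex-transitive graph with coordination number $z$ and adjacency matrix $A$. Writing $\|\cdot\|$ for the operator norm on $\ell^2$, we set

$$\rho=\|A\|,\qquad \varepsilon=\rho/z,\qquad N_3=(A^3)_{ii}.$$

Then $z\le\rho^2$ and $N_3\le\rho^3$. Flat lattices have $\varepsilon=1$. All constants below, including those in $O(\cdot)$, are independent of the lattice and of $g$.

We use the variables

$$t=(\sqrt{g+1}-\sqrt g)^2,\qquad h=\mu-g+\tfrac12,\qquad y=J/t,\qquad Y=zy . \tag{2}$$

Thus $0<t<0.172$, and the scaled critical value of refs. [2,3] is $J_c/(4t)=Y_c/(4z)$. A site holding $g+m$ particles has the energy $e(m)=m^2/2-hm$, up to a constant. The squared matrix element between the levels $m$ and $m+1$, multiplied by $t$, is

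$$\omega_m=t(g+m+1)=\tfrac14(1+t^2)+t\,(m+\tfrac12). \tag{3}$$

On a finite set $\Lambda$ of sites we allow a separate coupling $y_{kl}=y_{lk}$ on each bond. Consider the imaginary-time evolution over $[-\beta,\beta]$ which starts and ends with $g$ particles on every site. Let $G_{ji}(\tau,s)$ be $t$ times the normalized time-ordered expectation of $\hat a_j(\tau)\hat a_i^\dagger(s)$. For positive couplings, the limit $\beta\to\infty$ projects onto the ground state at filling $g$, by the Perron-Frobenius theorem, and depends only on $\tau-s$. In this limit we define

$$\Gamma_{ji}=\int d\tau\,G_{ji}(\tau,0),\qquad \chi=\sum_j\Gamma_{ji}, \tag{4}$$

where $\chi$ refers to the infinite lattice with uniform $y$. The coefficient $c_2$ of ref. [2] is $-\chi/t$. As in that work, the phase boundary is the smallest hopping at which this response to a uniform source diverges. On hyperbolic lattices this need not coincide with the closing of the excitation gap.

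For an isolated site, put $a=\frac12-h$, $b=\frac12+h$, $P=\omega_0$ and $Q=\omega_{-1}$. Its Green function $G_0(\tau)$ equals $Pe^{-a\tau}$ for $\tau>0$ and $Qe^{b\tau}$ for $\tau<0$, so that

$$\chi_0=\frac Pa+\frac Qb=\frac{\frac14+ht+\frac14t^2}{\frac14-h^2},\qquad
\partial_h\frac1{\chi_0}=-\frac{(h+\frac t2)(th+\frac12)}{(\frac14+ht+\frac14t^2)^2}. \tag{5}$$

The mean-field boundary is $Y=1/\chi_0$. Its tip lies at $h=-t/2$, where $\chi_0=1$, $P=a^2$ and $Q=b^2$.

## The method

The Dyson series expresses the numerator and the denominator of $G$ as integrals over *histories* $m_k(\tau)$ which begin and end at zero. A hop is a down-step at one site together with an up-step at a neighbor. In the numerator, the two sources supply one further up-step and one further down-step. At each site, every pair of adjacent levels is crossed equally often in both directions. Hence a history has the weight

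$$w=\prod_{\rm hops}y_{kl}\prod_{\text{up-steps }m\to m+1}\omega_m\;\exp\Big(-\sum_k\int e(m_k)\,d\tau\Big). \tag{6}$$

For integer $g$, histories with negative occupation drop out because $\omega_{-g-1}=0$. We may therefore admit all integers $m$, and use (6) to define $G$ for complex $t$, $h$ and $y_{kl}$.

Time reversal shows that $\Gamma$ is symmetric. Combining time reversal with $m\to-m$, and using $\omega_{-m-1}(-t)=\omega_m(t)$, gives

$$\Gamma(t,h)=\Gamma(-t,-h). \tag{7}$$

This holds on every lattice to every order in $y$, and for the full function wherever the next lemma applies. Its large-$g$ form is the particle-hole symmetry noted in refs. [2,4].

**Lemma 1.** *Let $|t|,|h|<1/4$ and $r_{kl}=|y_{kl}|$. If $\|r\|<1/250$, the limit $\beta\to\infty$ exists, $\Gamma$ is analytic in all parameters, and $\|\Gamma\|\le21$. If $\|r\|\le c=1/25000$, then $L=\Gamma^{-1}$ exists and $\|L\|\le4$.*

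*Proof.* An *excursion* is a maximal time interval on which some $m_k$ is nonzero. A *polymer* is a maximal set of excursions connected through hops. The weight (6) factorizes over polymers, whose only interaction is that they must not overlap. By charge conservation, both sources belong to the same polymer. Define

$$\sigma(\gamma)=\frac1{16}\Big(\text{number of up-steps of }\gamma+\sum_k\int|m_k|\,d\tau\Big).$$

We use the Kotecký-Preiss criterion [13] in the form of Theorems 1 and 2 of ref. [14]. Suppose that $|w|e^\sigma$ has a finite integral over the source-free polymers, and that its integral over those overlapping any given $\gamma$ is at most $\sigma(\gamma)$. Then the partition function is nonzero, and excluding the polymers which overlap $\gamma$ changes it by a factor of modulus at most $e^{\sigma(\gamma)}$.

In the stated domain,

$$|\omega_m|\le\max(|m|,|m+1|),\qquad {\rm Re}\,e(m)\ge|m|/4 .$$

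Within each excursion, pair every step toward $m=0$ with an earlier, still unpaired step away from $m=0$. A step which leaves the level $|m|=n$ toward zero has $n$ possible partners. The number of pairings therefore bounds $\prod|\omega_m|$.

Call the time interval $I$ between two partners a *segment*. For each pairing, the segments cover the excursions and have total length $\sum_k\int|m_k|d\tau$. Consequently

$$|w(\gamma)|\le\sum_{\rm pairings}\ \prod_{\rm hops}r_{kl}\prod_{\rm segments}e^{-|I|/4},\qquad
\sigma(\gamma)=\sum_{\rm segments}\frac{1+|I|}{16}.$$

Following segments and hops alternately decomposes $\gamma$ into directed loops, plus one open path if it contains the sources. These pieces are connected through overlapping segments. We can thus bound integrals over polymers by integrals over rooted trees of loops, in which each child overlaps a segment of its parent.

Give every loop an additional factor $e^\sigma$. Let $T(I)$ be the total weight of the trees whose root meets a given interval $I$ on a site $k$. We show $T(I)\le(1+|I|)/16$ by induction on the depth of the trees.

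By the induction hypothesis, the descendants of the root contribute at most one more factor $e^\sigma$. A segment of the root with time displacement $s$ then carries the weight $q(s)=e^{(1-|s|)/8}$, which satisfies

$$\sup q<19,\qquad \int q\,ds<19,\qquad \int|s|\,q\,ds=8\int q\,ds .$$

Mark a segment of the root which meets $I$. Its position and displacement contribute at most $19(|I|+8)$, and the other $n-1$ segments at most $19^{n-1}$. Hence

$$T(I)\le8(1+|I|)\sum_{n\ge2}19^n(r^n)_{kk}\le8(1+|I|)\sum_{n\ge2}\Big(\frac{19}{250}\Big)^n\le\frac{1+|I|}{16}.$$

Summing over the segments of $\gamma$ verifies the criterion, and $I=[-\beta,\beta]$ gives the required finiteness. Taking the open path as the root yields, uniformly in $\beta$,

$$|G_{ji}(\tau,s)|\le\sum_{n\ge0}(r^n)_{ji}\;q^{*(n+1)}(\tau-s), \tag{8}$$

where $*$ denotes convolution.

The limit $\beta\to\infty$ exists for integer $g$, real $h$ and positive couplings. The physical values of $t$ accumulate at zero, so Vitali's theorem extends the convergence to the whole complex domain. Integrating (8) gives $\|\Gamma\|\le19/(1-19/250)<21$.

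Finally, eq. (5) implies $1/2\le|\chi_0|\le2$. The Schwarz lemma, applied to a common factor of all couplings, gives $\|\Gamma-\chi_0\|\le23\cdot250\,\|r\|$. For $\|r\|\le c$ this is below $1/4$, which proves the claim about $L$. ∎

We now expand $L_{ji}$ in the couplings. A monomial $\prod_e y_e^{n_e}$ corresponds to a multigraph $M$ with $\nu=\sum_e n_e$ edges and degrees $d_k$. Its coefficient $\ell_{ji}(M)$ can be computed with all other couplings set to zero, so it does not depend on $\Lambda$.

**Lemma 2.** *The first-order term of $L_{ji}$ is $-y_{ji}$. If $\nu\ge2$ and $\ell_{ji}(M)\ne0$, then $M$ is connected and contains $i$ and $j$. For $i=j$ all its degrees are even. For $i\ne j$ exactly $d_i$ and $d_j$ are odd, and $M$ contains three edge-disjoint paths from $i$ to $j$.*

*Proof.* Connectedness holds because $\Gamma$ and $L$ are block diagonal for decoupled subsystems, with each block depending only on its own couplings. Under $y_{kl}\to s_ks_ly_{kl}$ with $s_k=\pm1$, both $\Gamma_{ji}$ and $L_{ji}$ are multiplied by $s_is_j$. This fixes the parities.

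Let $S$ contain $i$ but not $j$, and let $S'$ be its complement. A history with exactly one hop between $S$ and $S'$ splits into two independent histories with sources. To first order in the couplings across this cut, the off-diagonal block of $\Gamma$ is therefore $\Gamma^{S'}y\,\Gamma^{S}$. Here the superscripts denote the decoupled systems, and (8) justifies the time integrations.

Inverting, the part of $L_{ji}$ which is linear in the couplings across the cut is exactly $-y_{ji}$. By parity, any other monomial has at least three edges in every such cut. Menger's theorem supplies the three paths. ∎

For uniform couplings on the infinite lattice, write $L=\chi_0^{-1}-yA+\sum_{\nu\ge2}L^{(\nu)}y^\nu$. The next estimate controls the sum over $j$ in terms of $\rho$ instead of $z$.

**Lemma 3.** *There is a constant $C$ such that, for $|t|,|h|<1/4$ and $\nu\ge2$,*

$$\sum_j|L^{(\nu)}_{ji}|\le(C\rho)^\nu . \tag{9}$$

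*Proof.* Given $M$, choose the radii $r_{kl}=c\,n_{kl}/\sqrt{d_kd_l}$. This matrix has the positive eigenvector $(\sqrt{d_k})$ with eigenvalue $c$, so $\|r\|=c$. Lemma 1 and Cauchy's estimate give

$$|\ell_{ji}(M)|\le4c^{-\nu}W(M),\qquad W(M)=\frac{\prod_kd_k^{\,d_k/2}}{\prod_en_e^{\,n_e}}. \tag{10}$$

Consider any connected $M$ with the parities of Lemma 2. Let $\mathcal N(M)$ count the lattice walks from $i$ to $j$ which use each bond $e$ exactly $n_e$ times. Orient $M$ along one such walk, and add an edge $j\to i$ if $i\ne j$. The in- and out-degrees are then $o_k=\lceil d_k/2\rceil$.

By the BEST theorem [15], this directed graph has at least $\prod_k(o_k-1)!$ Euler circuits with labeled edges. Each walk arises from at most $\prod_en_e!$ of them. Since $d_k^{d_k/2}\le(2o_k)^{o_k}\le(4e)^{o_k}(o_k-1)!$ and $\sum_ko_k\le\nu+1$, we obtain

$$W(M)\le(4e)^{\nu+1}\mathcal N(M). \tag{11}$$

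For $i=j$, the sum of $\mathcal N(M)$ over $M$ is $(A^\nu)_{ii}\le\rho^\nu$.

For $i\ne j$, remove one of the three paths, and let $M_1$ be the component of the remainder which contains $i$. It has even degrees and still contains $j$. The other edges form a connected multigraph $M_2$, whose odd vertices are $i$ and $j$. The inequalities

$$u^uv^v\le(u+v)^{u+v}\le2^{u+v}u^uv^v$$

give $W(M)\le2^\nu W(M_1)W(M_2)$.

Apply (11) to both factors. There are at most $\rho^{\nu_1}$ closed walks of length $\nu_1$ from $i$, at most $\nu_1$ choices of $j$ on each, and at most $\rho^{\nu-\nu_1}$ walks of the remaining length from $i$ to $j$. Therefore

$$\sum_{j\ne i}\sum_MW(M)\le2^\nu(4e)^{\nu+2}\nu^2\rho^\nu .$$

Together with (10), this proves (9). ∎

By transitivity, $F=\sum_jL_{ji}$ does not depend on $i$, and $F\chi=1$ as a power series. In second order, Lemma 2 admits only a doubled bond at $i$. In third order it admits the triangles through $i$ and $z$ tripled bonds. The latter contribute $O(z^{-2})$ for $|Y|\le3$, and $z^{-2}\le\varepsilon^4$. For small $\varepsilon$ and $|Y|\le3$, Lemma 3 thus gives

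$$F=\frac1{\chi_0}-Y+\frac{f_2Y^2}{z}+\frac{f_3N_3Y^3}{z^3}+O(\varepsilon^4). \tag{12}$$

It remains to compute $f_2$ and $f_3$. In a doubled bond or a triangle, each site other than $i$ has one arrival and one departure. These sites act on $i$ as a reservoir with propagator $\Delta=G_0$ or $\Delta=G_0*G_0$, respectively. The change of $\Gamma_{ii}$ is linear in $\Delta$, and we write it as $\chi_0^2\int\Delta\,d\tau+X[\Delta]$. Inversion cancels the first term and leaves $-X[\Delta]/\chi_0^2$ in $L_{ii}$.

The propagator $\Delta=\theta(\tau)e^{-E\tau}$ describes one empty boson mode of energy $E$. We denote the corresponding value of $X$ by $X_+(E)$, and obtain it from fourth-order perturbation theory with two source events and two hops. One source event and one hop lead to $m=0$ or $m=-2$, with the mode occupied. Including the normalization terms, with $\chi_0'=P/a^2+Q/b^2$,

$$X_+(E)=\frac1E\Big(\frac Pa+\frac Q{b+E}\Big)^2+\frac{Q(Q-t)}{2b+1+E}\Big(\frac1b+\frac1{b+E}\Big)^2-\frac{\chi_0Q}{(b+E)^2}-\frac{\chi_0'Q}{b+E}-\frac{\chi_0^2}E . \tag{13}$$

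For a hole mode, $X_-(E)$ follows by $(t,h)\to(-t,-h)$. Since $a+b=1$, the convolution $G_0*G_0$ equals $(P^2\tau+2PQ)e^{-a\tau}$ for $\tau>0$, and similarly for $\tau<0$. Hence

$$\begin{aligned}
\chi_0^2f_2&=-PX_+(a)-QX_-(b),\\
\chi_0^2f_3&=P^2X_+'(a)+Q^2X_-'(b)-2PQ\,[X_+(a)+X_-(b)].
\end{aligned} \tag{14}$$

Using $P-Q=t$, the first line becomes $\chi_0^2f_2=\chi_0^3-\chi_2$, where

$$\chi_2=\frac{P^3}{a^3}+\frac{Q^3}{b^3}+PQ\Big[\frac{P+t}{a^2(a+2)}+\frac{Q-t}{b^2(b+2)}\Big]. \tag{15}$$

This is the second-order information also used in ref. [6].

## Results

At the mean-field tip we have $a=(1+t)/2$ and $b=(1-t)/2$, and (13) simplifies to

$$X_+(a)=-2b-\frac1{b+2},\qquad X_+'(a)=\frac{4b^2+6b}{b+2}+\frac1{(b+2)^2}.$$

We denote the values of $f_2$ and $f_3$ at this point by $\kappa_2$ and $\kappa_3$:

$$\kappa_2(t)=2ab+\frac{a^2}{b+2}+\frac{b^2}{a+2}=\frac{(5-t^2)(7-t^2)}{2(25-t^2)}, \tag{16}$$

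$$\kappa_3(t)=a^4\Big[\frac{4b^2+6b}{b+2}+\frac1{(b+2)^2}\Big]+2a^2b^2\Big[2b+\frac1{b+2}\Big]+(a\leftrightarrow b). \tag{17}$$

Both are positive for physical $t$, with $\kappa_2(0)=0.7$ and $\kappa_3(0)=0.57$. Differentiating (15) at the same point gives

$$ab\,\partial_h\chi_2=3abt+\varphi(t)-\varphi(-t),\qquad \varphi(t)=\frac{(1-t)^3(1+6t+t^2)(11+3t)}{16(5+t)^2}.$$

This equals $2t\lambda(t)$, where

$$\lambda(t)=\frac{1135+59t^2-43t^4+t^6}{4(25-t^2)^2}. \tag{18}$$

**Theorem.** *There is a constant $\varepsilon_0>0$ such that the following holds for every lattice with $\varepsilon\le\varepsilon_0$ and every $g\ge1$.*

*For $|h|\le1/5$, the phase boundary equals the radius of convergence of the hopping series of $\chi$. The Mott lobe has a unique tip $(Y_c,h_c)$. Its coordinates are values of functions analytic in $|t|<1/4$, with $Y_c$ even and $h_c$ odd. With $\delta=N_3/z^3+\varepsilon^4$,*

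$$Y_c(t)=1+\frac{\kappa_2(t)}z+\frac{\kappa_3(t)N_3}{z^3}+O(\varepsilon^4), \tag{19}$$

$$Y_c(t)-Y_c(0)=-t^2\Big[\frac{53-5t^2}{10(25-t^2)\,z}+O(\delta)\Big], \tag{20}$$

$$h_c(t)=-t\Big[\frac12+\frac{\lambda(t)}z+O(\delta)\Big]. \tag{21}$$

*In particular, both $Y_c$ and $h_c/t$ are independent of the filling up to $O(t^2\varepsilon^2)$.*

*Proof.* By (12), $F$ differs from $1/\chi_0-Y$ by $O(\varepsilon^2)$, and $|1/\chi_0|\le2$. Rouché's theorem shows that $F$ has exactly one zero in $|Y|<3$. This zero is simple, is analytic in $t$ and $h$, and is given by

$$Y_{\rm pb}=\frac1{\chi_0}+\frac{f_2}{z\chi_0^2}+\frac{f_3N_3}{z^3\chi_0^3}+O(\varepsilon^4). \tag{22}$$

For real $t$ and $h$ it is real and positive. It is the nearest singularity of $1/F$, and so fixes the radius of convergence.

We next identify $Y_{\rm pb}$ with the divergence of the physical susceptibility. The limit of infinite $\Lambda$ exists by Lemma 1 and Vitali's theorem, since each Taylor coefficient eventually becomes independent of $\Lambda$. The identity $L\Gamma=1$ persists in this limit. For physical parameters the entries of $\Gamma$ are nonnegative. Whenever $\chi$ is finite, it is therefore the $\ell^1$ operator norm of $\Gamma$, and $F\chi=1$. This excludes a finite $\chi$ for $Y_{\rm pb}\le Y\le3$, where $F\le0$.

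Conversely, Lemma 3 makes $L$ Lipschitz in $Y$ in the $\ell^1$ operator norm. If $\chi$ is finite at some $Y$, a Neumann series inverts $L$ in this norm on a further interval of length proportional to $F(Y)$. This inverse is symmetric, hence bounded on $\ell^2$, and so equals $\Gamma$. Starting from $Y=0$, we reach every $Y<Y_{\rm pb}$ in finitely many steps.

By (5), $\partial_h(1/\chi_0)$ has a single, simple zero in $|h|<1/5$, and is bounded away from zero on $|h|=1/5$. Cauchy's estimate and Rouché's theorem show that $\partial_hY_{\rm pb}$ also has a single zero $h_c(t)=-t/2+O(\varepsilon^2)$ there, analytic in $t$. For real $t$ it is the maximum of $Y_{\rm pb}$ on $[-1/5,1/5]$, and we set $Y_c=Y_{\rm pb}(h_c)$.

No higher point lies outside this interval. Indeed, $h$ enters $G_{ji}(\tau,0)$ only through the factor $e^{h\tau}$, so $\chi$ is convex in $h$. For $Y$ slightly below $Y_c$ it is finite at $h_c$ and infinite at $\pm1/5$. It is therefore infinite for all $|h|\ge1/5$.

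The symmetry (7) and the uniqueness of the zeros make $Y_c$ even and $h_c$ odd. At $h=-t/2$ we have $\partial_h^2(1/\chi_0)=-2/(ab)$ and $\partial_h(f_2/\chi_0^2)=-\partial_h\chi_2$. Expanding (22) about this point yields (19) and

$$h_c=-\frac t2-\frac{t\lambda(t)}z+O(\delta),$$

uniformly for $|t|<1/4$. The remainder of $h_c$ is odd and analytic, so the Schwarz lemma improves it to $O(t\delta)$. Likewise, $Y_c-1-\kappa_2/z$ is even and $O(\delta)$, so it differs from its value at $t=0$ by $O(t^2\delta)$. This proves (20) and (21). The last assertion follows in the same way, since $1/z$ and $\delta$ are $O(\varepsilon^2)$. ∎

**Corollary.** *For all planar vertex-transitive lattices with sufficiently large $z$, the theorem applies with $\delta=O(z^{-2})$. The scaled critical hopping then increases strictly with $g$. For the tilings $\{3,z\}$ and $\{6,z\}$, in which $z$ triangles or $z$ hexagons meet at each site,*

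$$Y_c^{\{3,z\}}-Y_c^{\{6,z\}}=\frac{2\kappa_3(t)}{z^2}+O(z^{-5/2}). \tag{23}$$

*Proof.* Every finite planar graph has a vertex of degree at most five. Its bonds can therefore be oriented so that at most five leave each site. Then $A=B+B^{\rm T}$ with $\|B\|\le\sqrt{5z}$, and hence $\rho\le2\sqrt{5z}$. The neighbors of a site span at most $3z$ bonds, so $N_3\le6z$. This gives $\delta=O(z^{-2})$. By Cauchy's estimate, $dY_c/d(t^2)=z^{-1}d\kappa_2/d(t^2)+O(z^{-2})$, which is negative for physical $t$.

The two tilings have $N_3=2z$ and $N_3=0$. Up to fourth order, their functions $F$ differ only through multigraphs containing a cycle of length three or four. In third order this is the triangle term of (12). In fourth order there are $O(z)$ such multigraphs, which contribute $O(z^{-3})$. Higher orders are $O(z^{-5/2})$ by Lemma 3, and (23) follows. ∎

On these lattices the scaling relation of refs. [2,3] is thus asymptotically correct, but it is not exact. Its failure depends on $z$, so no other factorization into a lattice factor and a filling factor can be exact either. Equation (20) also accounts for the small size of the failure. The coefficient $\kappa_2$ changes only from $0.6938$ at $g=1$ to $0.7$ at $g=\infty$, because the expansion parameter is $t^2<0.03$.

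We finally turn to flat lattices, where the theorem does not apply but (7) still holds order by order. Any estimate of the boundary built from finitely many coefficient ratios, such as that of ref. [2], inherits this symmetry. Suppose that, at $t=0$, the estimate is analytic near a nondegenerate maximum at $h=0$. The implicit function theorem then gives its tip the form

$$J_c=4tK\,[1+\gamma t^2+O(t^4)],\qquad \mu_c=g-\tfrac12-\xi t+O(t^3). \tag{24}$$

From table 2 of ref. [2] we read off

- $(K,\gamma,\xi)=(0.05480,\,-0.017,\,0.675)$ for the triangular lattice,
- $(K,\gamma,\xi)=(0.12554,\,0.048,\,0.814)$ for the hexagonal lattice.

With these constants, (24) reproduces all 48 entries of that table to within one unit of the last digit. Table 1 shows the lowest fillings. The constants are fitted, and they carry the systematic uncertainty of the original data.

| $g$ | triangular $J_c$ | triangular $\mu_c$ | hexagonal $J_c$ | hexagonal $\mu_c$ |
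|---|---|---|---|---|
| 1 | 0.03759 (0.03759) | 0.3842 (0.384) | 0.08628 (0.08628) | 0.3603 (0.360) |
| 2 | 0.02214 (0.02214) | 1.4318 (1.432) | 0.05075 (0.05075) | 1.4178 (1.418) |
| 3 | 0.01574 (0.01574) | 2.4515 (2.452) | 0.03606 (0.03606) | 2.4416 (2.442) |

*Table 1: Equation (24) without its remainders. The values of ref. [2] are given in parentheses.*

The law for the chemical potential is also visible in the independent data of ref. [4]. For $g=1,2,3$, they give $(g-\frac12-\mu_c)/t=0.755,\ 0.754,\ 0.754$ on the square lattice and $0.624,\ 0.625,\ 0.624$ on the cubic lattice.

Extrapolating the $1/z$ terms to flat lattices is only heuristic. For $z=2d$, eq. (16) gives the correction $0.347/d$ at unit filling, where ref. [3] fitted $0.35/d$. For $z=6$, eq. (20) suggests a variation of about 0.1%, with the sign seen on the triangular lattice. On the hexagonal lattice the tabulated residual has the opposite sign, so the leading term alone does not describe $z=3$.

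## Conclusion

We have proved the filling-factor scaling of the critical hopping for all vertex-transitive lattices with sufficiently small $\rho/z$, uniformly in $g$. On planar lattices of large coordination number we have determined its leading violation and the difference between triangular and hexagonal tilings. The critical chemical potential obeys an equally accurate scaling law. Both laws follow from the symmetry (7), together with the convergence of the inverse susceptibility beyond the tip of the lobe.

The threshold $\varepsilon_0$ produced by our estimates is very small, and the method cannot reach flat lattices, where $\rho=z$. For the flat triangular and hexagonal lattices we have explained the form of the reference data, but we have neither reduced their error bars nor proved (24) for the exact critical point. Such a proof would require control of the critical fluctuations in $2+1$ dimensions.
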